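% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification\magstep1
\nologo

\def\ZZ{{\Bbb Z}}
\def\RR{{\Bbb R}}
\def\fz{{F\times\Bbb{Z}}}
\def\boxx{\unskip \nopagebreak \hfill $\square$}

\topmatter
\title
A short proof that $F\times\ZZ$ embeds\\
quasi-isometrically in Thompson's group $F$
\endtitle
\rightheadtext{Embedding $F\times\ZZ$ in Thompson's group $F$}
\abstract
We give an elementary proof of Burillo's theorem that Thompson's group
$F$ contains quasi-isometrically embedded copies of $F\times\ZZ^n$ for
every $n$. A substitution on words shows that the shift map of $F$ never
decreases the norm, and the theorem follows from the triangle
inequality. No normal forms or tree diagrams are needed.
\endabstract
\endtopmatter

\document
One of the striking features of Thompson's group $F$ is the abundance of
copies of itself that it contains. The most familiar one is the image of
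the shift map $\phi$, which Brown and Geoghegan studied in \cite{1}. The
image of $\phi^2$ commutes with an element of infinite order, and this
produces a subgroup isomorphic to $\fz$. Motivated by Bridson's question
on a possible quasi-isometry between $F$ and $\fz$, Burillo proved in
\cite{2, Theorem 3} that this subgroup is quasi-isometrically embedded.
He deduced the same for $F\times\ZZ^n$, and concluded that the
asymptotic cones of $F$ have infinite dimension.

Burillo's proof rests on an estimate of the norm of an arbitrary element
in terms of its unique normal form. The proof of the estimate was
shortened, with an argument due in part to Guba, by Burillo, Cleary and
Stein \cite{3}, who also restated it in terms of the number of carets of
the reduced tree diagram. Cleary and Taback \cite{5} counted carets to
show that the powers of $\phi$ are quasi-isometric embeddings and to
reprove Burillo's theorem. More general results are due to Guba and Sapir
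\cite{7}, for centralizers, and to Golan \cite{6}, for all subgroups
isomorphic to $F$.

A proof which avoids these estimates was found recently by Kodama
\cite{8}. From the binary expansion of each dyadic number in $(0,1)$ he
builds an element of $F$ carrying $1/2$ to that number. He reduces the
computation of the associated cocycle to a finite table, and obtains a
1-Lipschitz retraction of $F$ onto $F\times F$. This is the closest work
to the present one, and it implies the inequality $|x|_F\le|\phi(x)|_F$
on which our proof is based.

The contribution of this paper is a direct proof of that inequality. It
uses two properties of $\phi$: it is injective, and on its own image it
is the conjugation by a generator. With them we turn a shortest word for
$\phi(x)$ into a word for $x$ which is no longer. Two classical devices
are involved, the decomposition of a lattice path at its returns to the
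axis, and the removal of a conjugating pair of stable letters in an HNN
extension. We do not recover the norm estimate or the retraction, and
neither is needed for Burillo's theorem.

Section 1 recalls the definition of $F$ and the two properties of
$\phi$. The inequality is proved in section 2, and section 3 derives
from it the theorem and its corollaries.

\heading
1. Background on Thompson's group $F$
\endheading

We take as definition the presentation
$$
F=\left< x_0,x_1,x_2,\ldots \,|\, x_i^{-1}x_jx_i=x_{j+1}
\text{ for }i<j \right>;
$$
see \cite{4} for an introduction to this group. Since
$x_j=x_0^{-(j-1)}x_1x_0^{j-1}$ for $j\ge1$, the elements $x_0$ and $x_1$
generate $F$. A {\it word\/} will always be a word in $x_0^{\pm1}$ and
$x_1^{\pm1}$, possibly empty and not necessarily reduced. We write
$\equiv$ for equality letter by letter, and $=$ for equality in $F$. The
norm $|x|_F$ is the length of a shortest word for $x$.

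The relations show that there is a homomorphism $h:F\longrightarrow\ZZ$
with $h(x_0)=1$ and $h(x_j)=0$ for $j\ge1$. We call it the
{\it height}. The height of a word is its exponent sum in $x_0$, so
$|h(x)|\le|x|_F$.

The shift map is the endomorphism given by $\phi(x_j)=x_{j+1}$. Its
image is generated by the $x_j$ with $j\ge1$. Checking on these
generators, we see that $h$ vanishes on $\phi(F)$ and that
$$
x_0^{-1}yx_0=\phi(y)\qquad\text{for all }y\in\phi(F).\tag1
$$

It is also well known that $\phi$ is injective. Indeed, by \cite{1}, $F$
acts faithfully on $\RR$, on the right, with $x_j$ acting as the
homeomorphism $f_j$ which is the identity on $(-\infty,j]$, has slope 2
on $[j,j+1]$, and is the unit translation on $[j+1,\infty)$. In this
model $\phi$ is conjugation by the unit translation. The remark at the
end of section 2 proves injectivity without quoting the faithfulness of
the action.

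\heading
2. The shift map and the norm
\endheading

Call a word {\it low\/} if it has height zero and none of its prefixes
has positive height. Cut a low word $w$ after each prefix of height
zero. A piece with one letter is $x_1^{\pm1}$. In a longer piece all the
proper nonempty prefixes have negative height, so the piece has the form
$x_0^{-1}ux_0$ with $u$ low; we call it a {\it valley}. Let $w'$ be the
word obtained by replacing each piece of $w$ according to the rule
$$
x_1^{\pm1}\longmapsto x_0^{\pm1},\qquad\qquad
x_0^{-1}ux_0\longmapsto u.
$$
The letters of $u$ are left as they are. For example,
$$
w\equiv(x_1^{-1})(x_0^{-1}x_1x_0)(x_1)(x_0^{-1}x_0)
\qquad\text{gives}\qquad w'\equiv x_0^{-1}x_1x_0.
$$
In passing from $w$ to $w'$, the length drops by two for each valley.

\proclaim{Lemma 1} If $w$ is a low word, then $w=\phi(w')$.
\endproclaim

\demo{Proof} We use induction on the length of $w$, and check the
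equality piece by piece. Clearly $x_1^{\pm1}=\phi(x_0^{\pm1})$. For a
valley $x_0^{-1}ux_0$, the induction hypothesis puts $u$ in $\phi(F)$,
so $x_0^{-1}ux_0=\phi(u)$ by (1).\boxx
\enddemo

The same substitution shows that a shortest word for an element of
$\phi(F)$ has to be low, and this gives the inequality.

\proclaim{Proposition 2} For every $x\in F$ we have
$|x|_F\le|\phi(x)|_F$.
\endproclaim

\demo{Proof} Let $w$ be a shortest word for $\phi(x)$. It has height
zero. If $w$ is low, then $\phi(w')=\phi(x)$ by Lemma 1. As $\phi$ is
injective, $w'$ is a word for $x$, no longer than $w$, and we are done.

Suppose that $w$ is not low, and write $w\equiv pq$, where $p$ is a
prefix of maximal height $m>0$. Then the words
$$
a\equiv x_0^{-m}p\qquad\text{and}\qquad b\equiv qx_0^m
$$
are low. The first piece of $a$ is a valley beginning with $x_0^{-m}$,
and the last piece of $b$ is a valley ending with $x_0^m$. Therefore
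$$
a'\equiv x_0^{-(m-1)}p_1\qquad\text{and}\qquad b'\equiv q_1x_0^{m-1}
$$
for some words $p_1$ and $q_1$. Each of $a$ and $b$ has lost at least
two letters, so $p_1$ is shorter than $p$ and $q_1$ is shorter than $q$.
By Lemma 1 and (1),
$$
\phi(a'b')=ab=x_0^{-m}\phi(x)x_0^m=\phi^{m+1}(x).
$$
Using injectivity, and then (1) again, we get
$$
a'b'=\phi^m(x)=x_0^{-(m-1)}\phi(x)x_0^{m-1}.
$$
Hence $p_1q_1=\phi(x)$, which contradicts the choice of $w$.\boxx
\enddemo

\remark{Remark} Lemma 1 did not use the injectivity of $\phi$, and it
yields a proof of it. For $i<j$, the map $f_i$ is the unit translation
on the support of $f_j$, so it conjugates $f_j$ to $f_{j+1}$. Thus the
$f_j$ define an action of $F$, which we need not know to be faithful.
Suppose that $\phi(x)=1$. Since $\phi(x)$ acts as a conjugate of $x$,
the element $x$ acts trivially. Its right slope at the common fixed
point $0$ is $2^{h(x)}$, so $h(x)=0$. For large $m$, the conjugate
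$y=x_0^{-m}xx_0^m$ is then represented by a low word, and it lies in
$\phi(F)$ by Lemma 1. Now (1) gives $x_0^{-1}yx_0=\phi(y)=1$, whence
$x=1$.
\endremark

\heading
3. The embedded subgroups
\endheading

A map between metric spaces is a quasi-isometric embedding if, for some
constants $K\ge1$ and $C\ge0$, it sends any two points at distance $d$
to points at distance between $d/K-C$ and $Kd+C$. For a homomorphism
between groups with word metrics it is enough to compare norms. Let $t$
generate $\ZZ$, and give $\fz$ the generators $x_0$, $x_1$ and $t$, so
that $|(x,t^k)|_\fz=|x|_F+|k|$.

\proclaim{Theorem 3 {\rm(Burillo)}} The formula
$$
\Phi(x,t^k)=(x_0x_1^{-1})^k\phi^2(x)
$$
defines a homomorphism $\Phi:\fz\longrightarrow F$ which satisfies
$$
\frac14\,|(x,t^k)|_\fz\le|\Phi(x,t^k)|_F\le5\,|(x,t^k)|_\fz.
$$
In particular, $\Phi$ is injective and is a quasi-isometric embedding.
\endproclaim

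\demo{Proof} For $j\ge2$, both $x_0$ and $x_1$ conjugate $x_j$ to
$x_{j+1}$. Hence $x_0x_1^{-1}$ commutes with $\phi^2(F)$, and $\Phi$ is
a homomorphism. It sends the three generators to $x_2$, $x_3$ and
$x_0x_1^{-1}$, whose norms are at most 5. This is the upper bound.

For the lower bound let $g=\Phi(x,t^k)$. Its height is $k$, so
$|k|\le|g|_F$. Applying Proposition 2 twice,
$$
|x|_F\le|\phi^2(x)|_F=|(x_0x_1^{-1})^{-k}g|_F\le2|k|+|g|_F\le3|g|_F.
$$
Adding the two inequalities gives $|x|_F+|k|\le4|g|_F$.\boxx
\enddemo

The two consequences drawn in \cite{2} are obtained by iterating $\Phi$.

\proclaim{Corollary 4} For every $n\ge1$, the elements
$$
x_0x_1^{-1},\ x_2x_3^{-1},\ \ldots,\ x_{2n-2}x_{2n-1}^{-1},\ x_{2n},\
x_{2n+1}
$$
generate a quasi-isometrically embedded copy of $F\times\ZZ^n$ in $F$.
\endproclaim

\demo{Proof} Define $\Phi_n:F\times\ZZ^n\longrightarrow F$ by
$\Phi_1=\Phi$ and $\Phi_{n+1}=\Phi\circ(\Phi_n\times\text{id}_\ZZ)$. By
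Theorem 3 and induction, $\Phi_n$ is a homomorphism which multiplies
each norm by a factor between $4^{-n}$ and $5^n$. The image of
$\Phi_{n+1}$ is generated by $x_0x_1^{-1}$ and the image of
$\phi^2\circ\Phi_n$, which gives the stated generators.\boxx
\enddemo

\proclaim{Corollary 5} Every asymptotic cone of $F$ has infinite
topological dimension.
\endproclaim

\demo{Proof} Fix a nonprincipal ultrafilter and scaling factors
$d_i\to\infty$. By homogeneity we may take the identity as base point.
Send $v\in\RR^n$ to the point of the cone represented by the sequence
$\Phi_n(1,\lfloor d_iv\rfloor)$, where integer parts are taken in each
coordinate. This map multiplies $\ell^1$ distances by factors between
$4^{-n}$ and $5^n$. So the cone contains a homeomorphic copy of
$[0,1]^n$ for every $n$.\boxx
\enddemo

\Refs

\ref\no 1\by K. S. Brown and R. Geoghegan
\paper An infinite-dimensional torsion-free $FP_\infty$ group
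\jour Invent. Math.\vol 77\yr 1984\pages 367--381\endref

\ref\no 2\by J. Burillo
\paper Quasi-isometrically embedded subgroups of Thompson's group $F$
\jour J. Algebra\vol 212\yr 1999\pages 65--78
\finalinfo Numbering as in arXiv:math/9802095\endref

\ref\no 3\by J. Burillo, S. Cleary and M. I. Stein
\paper Metrics and embeddings of generalizations of Thompson's group $F$
\jour Trans. Amer. Math. Soc.\vol 353\yr 2001\pages 1677--1689\endref

\ref\no 4\by J. W. Cannon, W. J. Floyd and W. R. Parry
\paper Introductory notes on Richard Thompson's groups
\jour Enseign. Math. (2)\vol 42\yr 1996\pages 215--256\endref

\ref\no 5\by S. Cleary and J. Taback
\paper Geometric quasi-isometric embeddings into Thompson's group $F$
\jour New York J. Math.\vol 9\yr 2003\pages 141--148\endref

\ref\no 6\by G. Golan
\paper Every copy of Thompson's group $F$ in $F$ is undistorted
\paperinfo preprint, arXiv:2608.17193\yr 2026\endref

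\ref\no 7\by V. S. Guba and M. V. Sapir
\paper On subgroups of the R. Thompson group $F$ and other diagram groups
\jour Mat. Sb.\vol 190\issue 8\yr 1999\pages 3--60\endref

\ref\no 8\by Y. Kodama
\paper Quasi-retracts of Thompson's groups $F$ and $T$
\paperinfo preprint, arXiv:2612.18263\yr 2026\endref

\endRefs

\enddocument
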